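\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bergman spaces without strict plurisubharmonicity]{On the dimension of the
Bergman space in the absence of strict plurisubharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergman space of a pseudoconvex domain is shown to be infinite dimensional if some bounded plurisubharmonic function has non-zero Monge--Amp\`ere measure, or is constant along a local family of curves of positive genus and strictly plurisubharmonic across it. For domains in $\C^2$ with a non-constant bounded continuous plurisubharmonic function this criterion is also necessary, and the only possible dimensions are $0$, $1$ and $\infty$.
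\end{abstract}
\maketitle

\section{Introduction}
For a domain $\Omega\subset\C^n$, write $A^2(\Omega)$ for its Bergman space, the Hilbert space of holomorphic functions which are square integrable with respect to Lebesgue measure $dV$. This article gives a criterion for $\dim A^2(\Omega)=\infty$ which requires no strictly plurisubharmonic function, and proves its converse for a large class of domains in $\C^2$.

Wiegerinck \cite{Wie84} showed that $\dim A^2(\Omega)\in\{0,\infty\}$ when $n=1$, and that every finite dimension occurs among non-pseudoconvex domains in $\C^2$. The planar dichotomy persists for pseudoconvex domains which are Reinhardt \cite{Eng07}, complete Hartogs over $\C$ \cite{Juc12}, or balanced in $\C^2$ \cite{PZ17}. Boudreaux \cite{Bou21} treated further Hartogs domains, and B\l ocki--Zwonek \cite{BZ20} gave sufficient conditions in terms of the pluricomplex Green function and the Azukawa indicatrix. Recently, Yuan \cite{Yua26} disproved the dichotomy. He found a pseudoconvex domain in $\C^2$ with $\dim A^2=1$, realized every finite dimension in $\C^n$ for $n\ge3$, and asked whether a finite dimension $d\geq2$ can occur in $\C^2$.

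Our starting point is the criterion of Gallagher--Harz--Herbort \cite[Theorem 1]{GHH17}: a pseudoconvex domain has an infinite dimensional Bergman space if it differs from its core $\mathfrak c'(\Omega)$. This hypothesis means that some plurisubharmonic function on $\Omega$, bounded from above and with vanishing Lelong numbers, is strictly plurisubharmonic on a non-empty open set.

\medskip

Our first result weakens this hypothesis in two directions.

\begin{theorem}\label{T:main}
Let $\Omega\subset\C^n$, $n\ge2$, be a pseudoconvex domain. Each of the following conditions implies that $\dim A^2(\Omega)=\infty$.
\begin{itemize}
\item[(A)] Some bounded plurisubharmonic function $u$ on $\Omega$ satisfies $(dd^cu)^n\neq0$.
\item[(B)] There are a plurisubharmonic function $\varphi$ on $\Omega$ which is bounded from above, an open set $U\subset\Omega$, and a holomorphic submersion $\pi\colon U\to\C^{n-1}$ such that $\varphi|_U=\phi\circ\pi$ with $\phi$ smooth and strictly plurisubharmonic, and such that a component of some fibre of $\pi$ has positive genus.
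\end{itemize}
\end{theorem}

Condition (A) is strictly weaker than $\Omega\ne\mathfrak c'(\Omega)$, see Remark \ref{R:first} and Example \ref{E:A}. Condition (B) is of a different nature. It allows the Levi form to degenerate everywhere, and it can hold when (A) fails, see Example \ref{E:B}. The set $U$ may be arbitrarily small, the fibres need not extend to closed curves in $\Omega$, and it is not assumed that $A^2(\Omega)\ne\{0\}$. In particular, the germ of a function at one point may settle the matter.

\begin{corollary}\label{C:critical}
Let $\Omega\subset\C^2$ be a pseudoconvex domain and let $\varphi$ be plurisubharmonic and bounded from above on $\Omega$. If $\varphi$ is pluriharmonic near a point $p$ and has an isolated, degenerate critical point at $p$, then $\dim A^2(\Omega)=\infty$.
\end{corollary}

In dimension two, Theorem \ref{T:main} has the following converse.

\begin{theorem}\label{T:converse}
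Let $\Omega\subset\C^2$ be a pseudoconvex domain which carries a non-constant bounded continuous plurisubharmonic function. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\dim A^2(\Omega)=\infty$;
\item[(ii)] $\dim A^2(\Omega)\ge2$;
\item[(iii)] $\Omega$ satisfies {\rm(A)} or {\rm(B)}.
\end{itemize}
In particular, $\dim A^2(\Omega)\in\{0,1,\infty\}$.
\end{theorem}

No symmetry or boundary regularity is assumed. The theorem covers every domain in $\C^2$ with a continuous plurisubharmonic defining function, as well as Yuan's example. It answers Yuan's question in the negative within this class. The question remains open for domains on which all bounded continuous plurisubharmonic functions are constant.

The same three values appear in every dimension under a stronger hypothesis.

\begin{theorem}\label{T:higher}
Let $\Omega\subset\C^n$, $n\ge2$, be a pseudoconvex domain which carries bounded pluriharmonic functions $h_1,\dots,h_{n-1}$ with $\partial h_1\wedge\dots\wedge\partial h_{n-1}\not\equiv0$. Then $\dim A^2(\Omega)\in\{0,1,\infty\}$.
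\end{theorem}

In Section \ref{S:examples} we note that all three values occur, that the number $n-1$ in Theorem \ref{T:higher} cannot be lowered when $n\ge3$, and that the assumption on the genus in (B) cannot be omitted.

\section{Proofs}
We set $d^c=\frac i2(\dbar-\partial)$, so that $dd^c=i\partial\dbar$. Regularization means convolution with a radial kernel. The following standard results will be used.

\begin{itemize}
\item[(F1)] (\cite{BT82}) For locally bounded plurisubharmonic $u$, the currents $(dd^cu)^k$ are weakly continuous along decreasing sequences, and $(dd^cu)^n$ puts no mass on pluripolar sets. Moreover, $(dd^cu)^n=0$ if and only if $u$ is \emph{maximal}: whenever $v$ is plurisubharmonic on an open set $G\Subset\Omega$ and $v\le u$ off a compact subset of $G$, then $v\le u$ on $G$.
\item[(F2)] (\cite[Chapter 4]{Kli91}) Let $K$ be a finite union of closed balls in a bounded strictly pseudoconvex domain $D$. The relative extremal function of $K$ is plurisubharmonic on $D$, continuous on $\bar D$, equal to $-1$ on $K$ and to $0$ on $bD$. Its Monge--Amp\`ere measure is supported in $K$.
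\item[(F3)] (\cite{Hor65,Dem82}) Let $\Phi$ be smooth and plurisubharmonic on a pseudoconvex domain. If $\beta$ is a $\dbar$-closed $(0,1)$-form in $L^2_{\rm loc}$ with $i\bar\beta\wedge\beta\le H\,dd^c\Phi$ for a locally bounded function $H\ge0$, then $\dbar y=\beta$ has a solution with $\int|y|^2e^{-\Phi}dV\le\int He^{-\Phi}dV$.
\item[(F4)] (\cite{OT87}) If $\Phi$ is plurisubharmonic on a bounded pseudoconvex domain $B$ and $\Phi(p)=0$, then there is $f\in\mathcal O(B)$ with $f(p)=1$ and $\int_B|f|^2e^{-\Phi}dV\le C$, where $C$ depends only on $B$.
\end{itemize}

\subsection*{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof under condition {\rm(A)}]
By (F1), $u$ is not maximal. Taking its maximum with a competitor, we obtain a bounded plurisubharmonic $v_0\ge u$ on $\Omega$ which equals $u$ off a compact set $K$ but not everywhere, hence not almost everywhere. After multiplying both functions by a constant, $E=\{v_0-u>5\}$ has positive measure.

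Fix a pseudoconvex domain $B$ with $K\subset B\Subset\Omega$, and $c>0$ with $c|z|^2<1$ on $\bar B$. One of the functions $v_0$ and $v_0+c|z|^2-1$ is non-constant on $E$. Call it $v$, and put $g=v-u$. Then $g>4$ on $E$, while $g\le0$ on $B\setminus K$ and near $bB$.

Let $\chi$ be smooth and convex with $\chi(t)=0$ for $t\le0$, $\chi(t)=t-2$ for $t\ge4$, and $\chi''>0$ on $(0,4)$. Set $\psi=u+\chi(g)$ on $B$ and $\psi=u$ elsewhere. As $0\le\chi'\le1$, this is a bounded plurisubharmonic function on $\Omega$. With $\gamma=\chi(2)>0$,
\[
\psi\ge v-2\ \text{ on }B,\qquad \psi=v-2\ \text{ on }E,\qquad
\psi\ge v-2+\gamma\ \text{ on }B\cap\{g\le2\}.
\]
Choose $p\in E$ with $\psi(p)>\inf\psi$. Subtracting a constant from $u$ and $v$, we may assume that $\psi(p)=0$. For $N\in\mathbb N$, (F4) with the weight $N(v-2)$ gives $f\in\mathcal O(B)$ such that
\begin{equation}\label{E:OT}
f(p)=1,\quad\int_B|f|^2e^{-N\psi}dV\le C,\quad
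\int_{B\cap\{g\le2\}}|f|^2e^{-N\psi}dV\le Ce^{-\gamma N}.
\end{equation}
Here and below $C$ is independent of $N$.

Let $0\le\lambda\le1$ be smooth, with $\lambda=0$ on $(-\infty,1]$ and $\lambda=1$ on $[2,\infty)$. Define $g_\nu,\psi_\nu$ as above from regularizations of $u,v$ on pseudoconvex domains $\Omega_\nu\Subset\Omega$ increasing to $\Omega$. For large $\nu$, the function $\lambda(g_\nu)f$ has compact support in $B$, and $dd^c\psi_\nu\ge\chi''(g_\nu)\,dg_\nu\wedge d^cg_\nu$ on $B$. By (F3) there is $F_\nu\in\mathcal O(\Omega_\nu)$ with
\[
\int_{\Omega_\nu}|F_\nu-\lambda(g_\nu)f|^2e^{-N\psi_\nu}dV\le
\int_B\frac{\lambda'(g_\nu)^2}{N\chi''(g_\nu)}|f|^2e^{-N\psi_\nu}dV.
\]
The quotient $\lambda'^2/\chi''$ is understood as a continuous function supported in $[1,2]$. A subsequence of $(F_\nu)$ converges to some $F\in\mathcal O(\Omega)$. Fatou's lemma, dominated convergence and \eqref{E:OT} yield
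\[
\int_\Omega|F|^2e^{-N\psi}dV\le C,\qquad\int_B|F-f|^2e^{-N\psi}dV\le Ce^{-\gamma N}.
\]
Thus $F\in A^2(\Omega)$. Since $\psi<\gamma/2$ near $p$, the second estimate shows that $F(p)\to1$ as $N\to\infty$. On a ball $B'\Subset\{\psi<0\}$, the first shows that $\|F\|_{L^2(B')}\to0$. So evaluation at $p$ is discontinuous for the norm $\|\cdot\|_{L^2(B')}$ on $A^2(\Omega)$, which is impossible in finite dimension.
\end{proof}

For (B) we use a version of H\"ormander's estimate which retains the gradient term of the Bochner--Kodaira--Nakano identity. Let $\|\cdot\|_\Phi$ denote the $L^2$-norm of forms with respect to the weight $e^{-\Phi}$ and the K\"ahler metric $dd^c\Phi$. For an $(n,0)$-form no metric is needed, as $\|\sigma\|_\Phi^2=\int i^{n^2}\sigma\wedge\bar\sigma\,e^{-\Phi}$.

\begin{lemma}\label{L:gradient}
Let $\Phi$ be plurisubharmonic on a pseudoconvex domain $\Omega$, and smooth and strictly plurisubharmonic on an open subset $U$. Let $\sigma$ and $\tau$ be smooth forms of bidegrees $(n,0)$ and $(n-1,1)$ with compact support in $U$, and put
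$\beta=\dbar\sigma+\partial\tau-\partial\Phi\wedge\tau$.
Then there is a holomorphic $n$-form $F$ on $\Omega$ with
\[
\|\sigma-F\|_\Phi^2\le\|\tau\|_\Phi^2+\|\beta\|_\Phi^2 .
\]
\end{lemma}

\begin{proof}
Let $S$ be the union of the two supports. Suppose first that $U=\Omega$. Adding to $\Phi$ a suitable convex function of an exhaustion, we get a complete K\"ahler metric which equals $dd^c\Phi$ near $S$. Use this metric and the original weight $e^{-\Phi}$, and write $\partial_\Phi=e^\Phi\partial e^{-\Phi}$. For smooth compactly supported $(n,1)$-forms $\xi$, the Bochner--Kodaira--Nakano identity (see \cite{Dem82}) gives
\[
\|\dbar\xi\|^2+\|\dbar^*\xi\|^2
=\|\partial_\Phi^*\xi\|^2+\langle[dd^c\Phi,\Lambda]\xi,\xi\rangle
\ge\|\partial_\Phi^*\xi\|^2+\|1_S\,\xi\|^2 .
\]
Since $\langle\dbar\sigma,\xi\rangle=\langle\beta,\xi\rangle-\langle\tau,\partial_\Phi^*\xi\rangle$, it follows that
\[
|\langle\dbar\sigma,\xi\rangle|^2\le
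\big(\|\tau\|_\Phi^2+\|\beta\|_\Phi^2\big)\big(\|\dbar\xi\|^2+\|\dbar^*\xi\|^2\big).
\]
By completeness this extends to the intersection of the domains of $\dbar$ and $\dbar^*$. Projecting $\xi$ onto $\ker\dbar$ and applying the Hahn--Banach theorem, we find $y$ with $\dbar y=\dbar\sigma$ and $\|y\|_\Phi^2\le\|\tau\|_\Phi^2+\|\beta\|_\Phi^2$. Take $F=\sigma-y$.

In general, apply this on pseudoconvex domains $\Omega_\nu\Subset\Omega$ to regularizations of $\Phi$ plus $|z|^2/\nu$. These weights decrease to $\Phi$ and converge smoothly near $S$. Montel's theorem and Fatou's lemma finish the proof.
\end{proof}

\begin{proof}[Proof under condition {\rm(B)}]
The fibre in question contains a relatively compact domain $\Sigma$ with two closed curves of intersection number one. Their Poincar\'e duals are closed real $1$-forms $\alpha_1,\alpha_2$ with compact support in $\Sigma$ and $\int_\Sigma\alpha_1\wedge\alpha_2=1$. Since $\pi$ is a submersion, we may shrink $U$ so that it is diffeomorphic to $B\times\Sigma$, where $B\Subset\C^{n-1}$ is a small ball and $\pi$ is the projection. Let $\alpha$ be the pull-back of $\alpha_1+i\alpha_2$ to $U$, and write $\alpha=a+\bar b$ with $(1,0)$-forms $a,b$. On each fibre $\Sigma_\zeta$, $\zeta\in B$,
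\[
\int_{\Sigma_\zeta}ia\wedge\bar a-\int_{\Sigma_\zeta}ib\wedge\bar b
=\int_{\Sigma_\zeta}i\alpha\wedge\bar\alpha=2 .
\]
Write $d\pi=d\pi_1\wedge\dots\wedge d\pi_{n-1}$. For $s\in\mathcal C_c^\infty(B)$, viewed as a function on $U$, set
\[
\sigma=s\,d\pi\wedge a,\qquad\tau=s\,d\pi\wedge\bar b,\qquad\sigma'=s\,d\pi\wedge b .
\]
By Fubini's theorem, for every $N\in\mathbb N$,
\begin{equation}\label{E:gain}
\|\sigma\|^2_{N\varphi}-\|\sigma'\|^2_{N\varphi}=2^n\int_B|s|^2e^{-N\phi}dV .
\end{equation}

Fix $s$ and $N$. We apply Lemma \ref{L:gradient} with $\Phi=N\varphi+\eps|z|^2$ and let $\eps\to0$. Pointwise norms on $U$ refer to $dd^c\Phi$.

Let $e$ be a Euclidean unit $(1,0)$-vector tangent to a fibre, and $e^*=\langle\cdot,e\rangle$ its Euclidean dual. Since $e$ lies in the kernel of $dd^c\varphi$, the covector $e^*$ is orthogonal to each $d\pi_j$, and $|e^*|^2=1/\eps$. The norms $|d\pi_j|$ stay bounded, and $b-b(e)e^*$ is a combination of the $d\pi_j$. Hence, uniformly on the support of $\tau$,
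\[
|d\pi\wedge\bar b|^2=|d\pi|^2|b|^2=\big(|b(e)|^2+O(\eps)\big)\,|d\pi\wedge e^*|^2 .
\]
As $d\pi\wedge b=b(e)\,d\pi\wedge e^*$, we conclude that $\|\tau\|_\Phi\to\|\sigma'\|_{N\varphi}$.

Next, $d\alpha=0$ gives $d(\sigma+\tau)=\dbar s\wedge d\pi\wedge\alpha$. Taking the $(n,1)$-part and using $\partial\varphi\wedge d\pi=0$, we get
\[
\beta=\dbar s\wedge d\pi\wedge a-\eps\,\partial|z|^2\wedge\tau .
\]
The norm of an $(n,1)$-form involves the metric only through its $(0,1)$-factor. Since $dd^c\Phi\ge\eps\,dd^c|z|^2$, the second term has norm $O(\sqrt\eps)$. Since $dd^c\Phi\ge N\pi^*dd^c\phi$, the squared norm of the first is at most $CN^{-1}\int_B|\dbar s|^2e^{-N\phi}dV$, with $C$ independent of $s,N,\eps$. By Montel's theorem, Fatou's lemma and \eqref{E:gain}, there is a holomorphic $n$-form $F$ on $\Omega$ with
\begin{equation}\label{E:distance}
\|\sigma-F\|^2_{N\varphi}\le\|\sigma\|^2_{N\varphi}
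-\int_B\Big(2^n|s|^2-\frac CN|\dbar s|^2\Big)e^{-N\phi}dV .
\end{equation}

Let $m\in\mathbb N$. Choose disjoint balls $B_1,\dots,B_m\subset B$ with centres $\zeta_j$, and holomorphic polynomials $P_j$ such that $\phi-2\re P_j$ is comparable to $|\zeta-\zeta_j|^2$ on $B_j$. Put $s_j=\chi_je^{NP_j}$, where $\chi_j\in\mathcal C_c^\infty(B_j)$ equals $1$ near $\zeta_j$. Then $\int|s_j|^2e^{-N\phi}dV\ge cN^{1-n}$, whereas $\int|\dbar s_j|^2e^{-N\phi}dV$ decays exponentially.

For large $N$, the integral in \eqref{E:distance} is therefore positive for every $s\neq0$ in the span of $s_1,\dots,s_m$. The corresponding $\sigma$ then has a non-zero orthogonal projection onto the space of holomorphic $n$-forms with $\|F\|_{N\varphi}<\infty$. This space thus has dimension at least $m$, and it embeds in $A^2(\Omega)$ because $\varphi$ is bounded from above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:critical}]
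Write $\varphi=\re f$ near $p$ with $f$ holomorphic. Let $\mu$, $k$ and $r$ be the Milnor number, the multiplicity and the number of branches of $\{f=f(p)\}$ at $p$. Then $r\le k$ and $\mu\ge(k-1)^2$, and $\mu\ge2$ by degeneracy. Hence $\mu>r-1$. The Milnor fibre is connected, with first Betti number $\mu$ and $r$ boundary curves \cite{Mil68}, so its genus $(\mu-r+1)/2$ is positive. Thus (B) holds for the function $e^\varphi$, with $\pi=f$.
\end{proof}

\begin{remark}\label{R:first}
(a) Let $\varphi\not\equiv-\infty$ be plurisubharmonic and bounded from above on $\Omega$, and strictly plurisubharmonic on a ball. Pick $p$ in the ball with $c=\varphi(p)>-\infty$, and a test function $\chi\ge0$ on the ball with $\chi(p)>0$. For small $\eps>0$, the competitor $\max(\varphi+\eps\chi,c)$ shows that $\max(\varphi,c)$ is not maximal. So Theorem \ref{T:main} contains the criterion of \cite{GHH17}, with no condition on Lelong numbers.

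(b) For continuous functions, cores were related to maximality by Poletsky--Shcherbina \cite{PS19}; the gain in (A) concerns discontinuous functions. The use of (F4) with large multiples of a weight comes from Demailly's approximation theorem \cite{Dem92}.
\end{remark}

\subsection*{Proof of Theorem \ref{T:converse}}
Suppose that (A) and (B) both fail. The failure of (A) gives cut-off functions of small energy (Lemma \ref{L:cutoff}) and, from these, a holomorphic foliation (Lemma \ref{L:pluriharmonic}). The failure of (B) makes its leaves planar. An estimate on planar surfaces (Lemma \ref{L:planar}), averaged over the leaves (Lemma \ref{L:average}), then shows that any two elements of $A^2(\Omega)$ are proportional.

\begin{lemma}\label{L:cutoff}
Let $\Omega\subset\C^n$, $n\geq2$, be a pseudoconvex domain on which {\rm(A)} fails. For every compact $K\subset\Omega$ and $\eps>0$, there are an open set $D$ with $K\subset D\Subset\Omega$ and a smooth plurisubharmonic function $\rho$ near $\bar D$ such that $\rho<0$ on $D$, $\rho=0$ on $bD$, $\rho\le-2$ on $K$, and
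\[
\int_{\bar D}d\rho\wedge d^c\rho\wedge(dd^c\psi)^{n-1}<\eps
\]
for all plurisubharmonic $\psi\colon\Omega\to[0,1]$.
\end{lemma}

\begin{proof}
We may assume that $K$ is a finite union of closed balls. Exhaust $\Omega$ by strictly pseudoconvex domains $\Omega_j$, and let $u_j$ be the relative extremal function of $K$ in $\Omega_j$. The $u_j$ decrease to a bounded plurisubharmonic function on $\Omega$, whose Monge--Amp\`ere measure vanishes. By (F1) and (F2), the total mass of $(dd^cu_j)^n$ tends to $0$.

Let $u\ge u_j$ be a regularization of $u_j$ on $\{u_j<-1/4\}$ with $u\le-3/4$ on $K$. Take a regular value $t\in(-1/2,-1/3)$ of $u$, and put $r=12(u-t)$ and $D_0=\{r<0\}$. Then $r\le-3$ on $K$. Moreover, $I_0=\int_{D_0}(dd^cr)^n$ is as small as we wish if $j$ is large and the regularization is fine.

Let $\psi$ be smooth and plurisubharmonic near $\bar D_0$, with values in $[0,1]$. We integrate by parts as in \cite{Blo93}. For $1\le k\le n-1$, set $T_k=(dd^c\psi)^{k-1}\wedge(dd^cr)^{n-k}$. Then
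\[
I_k:=\int_{D_0}(-r)^kdd^c\psi\wedge T_k
\le\int_{D_0}(\psi-1)\,dd^c(-r)^k\wedge T_k\le kI_{k-1}.
\]
Indeed, a boundary term arises only for $k=1$, when it is $\int_{bD_0}(\psi-1)d^cr\wedge T_1\le0$, and $dd^c(-r)^k\ge-k(-r)^{k-1}dd^cr$. One more integration by parts gives
\[
\int_{D_0}(-r)^{n-2}dr\wedge d^cr\wedge(dd^c\psi)^{n-1}=\frac{I_{n-1}}{n-1}\le(n-2)!\,I_0 .
\]
The bound extends to non-smooth $\psi$ by (F1). Take $\rho=r+1$ and $D=\{\rho<0\}$.
\end{proof}

The next lemma is a relative of the existence of pluriharmonic functions on weakly complete surfaces with a real analytic exhaustion, due to Mongodi--S\l odkowski--Tomassini \cite{MST18}. Showing by Stokes' theorem that a harmonic function is pluriharmonic is a classical device of K\"ahler geometry, see for instance \cite{NR95}. Here the level sets are neither compact nor smooth, and Lemma \ref{L:cutoff} controls the error.

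\begin{lemma}\label{L:pluriharmonic}
Let $\Omega\subset\C^2$ be a pseudoconvex domain on which {\rm(A)} fails. Let $\varphi$ be a bounded continuous plurisubharmonic function on $\Omega$ with $\inf\varphi<0$ and $\sup\varphi=2$, and put $W=\{\varphi>0\}$. Then there is a plurisubharmonic $h\colon\Omega\to[0,1]$ which is pluriharmonic on $W$, with $dh\not\equiv0$ on $W$.
\end{lemma}

\begin{proof}
\emph{Step 1: $W$ is pseudoconvex.} Let $\Delta$ be the unit disc, and consider a Hartogs figure $H=\{z\in\Delta^2:|z_1|>r_1\text{ or }|z_2|<r_2\}$. By \cite{DG60}, it suffices to show that an injective holomorphic map $F\colon\Delta^2\to\C^2$ with $F(H)\subset W$ has its image in $W$. The image lies in $\Omega$, and $u=\max(\varphi,0)\circ F$ is continuous, maximal, and positive on $H$.

Suppose that $u(p)=0$. Choose $\max(r_1,|p_2|)<r'<r<1$. For small $\delta>0$, the function $\delta\log(r'/|z_2|)$ is less than $u$ on the boundary of $\{|z_1|<r,\ r_2/2<|z_2|<r\}$. It exceeds $u$ at the interior point $p$, contradicting maximality.

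\emph{Step 2: a Dirichlet problem.} Put $\psi=\max(\varphi-1,0)$. Given $K$ and $\eps<1/2$, take $D,\rho$ from Lemma \ref{L:cutoff}. A sufficiently fine regularization $\tilde\psi\ge\psi$ vanishes on $\bar D\cap\{\varphi\le1/2\}$, and by (F1) it satisfies $\int_Dd\rho\wedge d^c\rho\wedge dd^c(\tilde\psi^2)<\eps$. Since $dd^c(\tilde\psi^2)\ge2d\tilde\psi\wedge d^c\tilde\psi$, the coarea formula gives a regular value $t\in(-1,0)$ of $\rho|_D$ such that
\begin{equation}\label{E:level}
\int_{D\cap\{\rho=t\}}d^c\rho\wedge d\tilde\psi\wedge d^c\tilde\psi<\eps .
\end{equation}
The integrand is non-negative. Replace $D$ by $D\cap\{\rho<t\}$ and $\rho$ by $\rho-t$, so that now $\rho\le-1$ on $K$.

By Step 1, $W$ has a smooth plurisubharmonic exhaustion $\vartheta\ge0$ which vanishes on $\bar D\cap\{\varphi\ge\eps\}$. Let $s>0$ be a regular value of $-\rho/\vartheta$ on $D\cap\{\vartheta>0\}$. Put $r=\rho+s\vartheta$ and $G=\{z\in W\cap D:r(z)<0\}$. Since $dr=d\rho$ wherever $\vartheta=0$, the open set $G\Subset W$ has smooth boundary with defining function $r$. It contains $D\cap\{\varphi\ge\eps\}$.

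Let $g\in\mathcal C^\infty(\bar G)$ be the Euclidean harmonic function with boundary values $\tilde\psi$. Then $\tilde\psi\le g\le1$, and $g=0$ on $bG\cap D$.

\emph{Step 3: $g$ is almost pluriharmonic.} Two applications of Stokes' theorem give
\[
\int_G(-\rho)(dd^cg)^2=\int_Gdg\wedge d^cg\wedge dd^c\rho
+\int_{bG}(-\rho)\,d^cg\wedge dd^cg-\int_{bG}d^c\rho\wedge dg\wedge d^cg .
\]
The first term on the right is non-negative. Near $bG\cap D$ write $g=qr$. On this part of $bG$ we have $d^cg\wedge dd^cg=q^2d^cr\wedge dd^cr\ge0$, and the last integrand vanishes. On $bG\cap bD$ we have $\rho=0$ and $dr=d\rho$, so $dg-d\tilde\psi$ is a multiple of $d\rho$. There the last integrand equals that of \eqref{E:level}. The left hand side is thus at least $-\eps$.

The matrix $(g_{j\bar k})$ has trace zero, so $(dd^cg)^2=-4\sum|g_{j\bar k}|^2dV$. Therefore
\begin{equation}\label{E:small}
\int_{K\cap G}\sum|g_{j\bar k}|^2dV\le\eps .
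\end{equation}
Let $\tilde g$ be the extension of $g$ by zero to $D$. Then $\tilde g\ge\psi$. The current $dd^c\tilde g$ is the sum of $1_G\,dd^cg$ and the term $-q\,\delta_0(r)\,dr\wedge d^cr$ carried by $bG\cap D$. As $q\le0$, we obtain $dd^c\tilde g\ge1_G\,dd^cg$.

\emph{Step 4: passage to the limit.} Let $K$ exhaust $\Omega$ and $\eps\to0$. Along a subsequence, $\tilde g$ converges locally uniformly on $W$ to a harmonic function, and $\tilde g=0$ off $W$. By Step 3, the pointwise limit $h_0$ satisfies $dd^ch_0\ge0$ on $\Omega$. So it agrees almost everywhere with a plurisubharmonic $h\colon\Omega\to[0,1]$. On $W$ this function is also harmonic, hence pluriharmonic.

Since $h\ge\psi$ and $h=0$ on $\{\varphi<0\}$, it is not constant. Being bounded and subharmonic, it lies in $W^{1,2}_{\rm loc}$, so $dh=0$ almost everywhere on $\{h=0\}$, and hence almost everywhere off $W$. It follows that $dh\not\equiv0$ on $W$.
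\end{proof}

The point of the next lemma is that the constant does not depend on the surface or on the number of discs.

\begin{lemma}\label{L:planar}
For each $r>0$ there is $c>0$ with the following property. Let $Y$ be a Riemann surface of genus zero, $\eta$ a holomorphic $1$-form on $Y$, and $\kappa\in\mathcal C_c^\infty(Y)$. Suppose that $\kappa=1$ on $N$ disjoint coordinate discs $\{|x|<r\}$, and that either
\begin{itemize}
\item[(a)] $\eta=x\,dx$ on each of the discs, or
\item[(b)] $N=1$ and $\eta=dx$ on the disc.
\end{itemize}
Then $\int_Y|d\kappa\wedge\eta|\ge cN$.
\end{lemma}

\begin{proof}
By Koebe's uniformization theorem we may assume that $Y\subset\mathbb P^1$. Let $\mathcal R$ be the space of rational functions with at most double poles at the $N$ centres and no other poles. It has dimension $2N+1$. Expanding
\[
R=a_jx^{-2}+b_jx^{-1}+c_j+O(x)
\]
in the $j$-th disc identifies $\mathcal R$ with a subspace of $\C^{3N}$, which we give its Euclidean norm. We claim that
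\begin{equation}\label{E:evaluation}
|R(y)|\le C\|R\|\quad\text{for all $y$ outside the discs,}
\end{equation}
where $C$ depends only on $r$.

Fix a test function $\chi$ on $\{|x|<r\}$ which equals $1$ for $|x|\le3r/4$. Subtract $\chi\cdot(a_jx^{-2}+b_jx^{-1})$ from $R$ on the $j$-th disc, for every $j$. The result is a smooth function $S$ on $\mathbb P^1$, and Stokes' theorem gives $\|\partial S\|_{L^2}=\|\dbar S\|_{L^2}\le C\|R\|$. In the $j$-th disc, $S$ is holomorphic for $|x|<3r/4$ and $S(0)=c_j$. Hence $|S|$, and so $|R|$, is at most $C\|R\|$ on all the circles $|x|=r/2$. The maximum principle gives \eqref{E:evaluation}.

In case (b), $\mathcal R=\C^3$. For $R=(0,1,0)$, the residue theorem gives $2\pi=|\int_YR\,d\kappa\wedge\eta|$, and \eqref{E:evaluation} proves the assertion.

In case (a), define an antilinear isometric involution $J$ of $\C^{3N}$ by $(a_j,b_j,c_j)\mapsto(\bar c_j,\bar b_j,\bar a_j)$. The complex subspace $\mathcal R\cap J\mathcal R$ has dimension at least $2(2N+1)-3N>N$. Choose orthonormal elements $R_1,\dots,R_N$ in it. The residues of $R_k\cdot JR_k\cdot\eta$ add up to $\|R_k\|^2=1$, so
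\[
2\pi N\le\int_Y\sum_k|R_k|\,|JR_k|\,|d\kappa\wedge\eta| .
\]
By \eqref{E:evaluation} and Bessel's inequality, both $\sum_k|R_k|^2$ and $\sum_k|JR_k|^2$ are at most $C^2$ wherever $d\kappa\ne0$. This completes the proof.
\end{proof}

Consider now the following setting on a pseudoconvex domain $\Omega\subset\C^n$. Let $\varphi$ be a continuous function and $W=\{\varphi>0\}$. Let $h_1,\dots,h_{n-1}\colon\Omega\to[0,1]$ be plurisubharmonic functions which are pluriharmonic on $W$. The forms $\theta_j=2\partial h_j$ are closed and holomorphic on $W$. Put $\theta=\theta_1\wedge\dots\wedge\theta_{n-1}$. The fibres of the local primitives $\zeta=(\zeta_1,\dots,\zeta_{n-1})$, $d\zeta_j=\theta_j$, define a foliation of $W\cap\{\theta\ne0\}$ by complex curves. Its leaves need not be closed.

\begin{lemma}\label{L:average}
In this setting, suppose that $\varphi$ is constant on each leaf and that {\rm(A)} and {\rm(B)} both fail. Let $f\in A^2(\Omega)$, and let $p\in W$ with $\theta(p)\ne0$. Then neither of the following can occur:
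\begin{itemize}
\item[(a)] $f(p)=0$, and $df\wedge\theta\ne0$ at $p$;
\item[(b)] $f(p)\ne0$, and on some neighbourhood of $p$ a primitive $\zeta$ takes at most one value on each leaf.
\end{itemize}
\end{lemma}

\begin{proof}
First, every leaf has genus zero. Otherwise some leaf contains a relatively compact domain $\Sigma$ of positive genus. It is an embedded submanifold on which the $\theta_j$ vanish. On a tubular neighbourhood of $\Sigma$ we therefore have $\theta_j=d\pi_j$ with $h_j=\re\pi_j$, and (B) holds for the function $\sum e^{h_j}$.

Put $\omega=f\,dz_1\wedge\dots\wedge dz_n$. The equation $\omega=\theta\wedge\eta$ determines a holomorphic $1$-form $\eta$ on each leaf. Suppose that (a) or (b) occurs. Then $p$ is the centre of a chart $Q=\{|\zeta|<r,\ |x|<r\}\Subset W$ in which $\theta_j=d\zeta_j$, and $\eta=x\,dx$ or $\eta=dx$, respectively. Indeed, in case (a) we can use $(\zeta,f)$ as coordinates and let $x^2/2$ be the primitive of $\eta$ which vanishes where $f=0$. In case (b) we let $x$ be a primitive of $\eta$. Call the discs $\{\zeta=\text{const}\}\subset Q$ plaques.

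Given $\eps>0$, apply Lemma \ref{L:cutoff} with $K=\bar Q$ and $\psi=(n-1)^{-1}\sum h_j^2$. On $W$, $(dd^c\psi)^{n-1}$ is a non-zero constant multiple of $\theta\wedge\bar\theta$. Let $\kappa_1=\lambda(\rho)\in\mathcal C^\infty_c(D)$, where $\lambda=1$ on $(-\infty,-2]$, $\lambda=0$ near $0$, and $|\lambda'|\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:energy}
\int_W|d\kappa_1\wedge\omega\wedge\bar\theta|\le C_n\sqrt\eps\,\|f\|_{L^2(\Omega)} .
\end{equation}
Let $0\le\kappa_2\le1$ be a continuous function of $\varphi$ which equals $1$ on $Q$ and vanishes where $\varphi\le\frac12\min_{\bar Q}\varphi$. It is constant on leaves, and $\kappa_1\kappa_2$ has compact support in $W$. Choose a smoothly bounded, relatively compact neighbourhood of this support in $W$, and let $M$ be its component containing $Q$.

We pass to a covering on which the leaves become closed. The periods of $(\theta_1,\dots,\theta_{n-1})$ on $M$ form a finitely generated subgroup $\Gamma\cong\mathbb Z^k$ of $\C^{n-1}$. On the associated covering $\tilde M\to M$, with group $\Gamma$, there is a primitive $Z\colon\tilde M\to\C^{n-1}$ satisfying $Z\circ\gamma=Z+\gamma$. For a regular value $t$, the curve $Y_t=Z^{-1}(t)$ is closed in $\tilde M$ and projects injectively to $M$. Its components are thus isomorphic to domains in leaves, and have genus zero. In case (b), each component contains at most one lifted plaque.

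By de Rham's theorem there is a smooth $\mathbb Z^k$-equivariant map $\xi\colon\tilde M\to\mathbb R^k$. Take smooth functions $0\le\tau_L\le1$ on $\mathbb R^k$, equal to $1$ on $[-L,L]^k$ and supported in $[-L-1,L+1]^k$, with gradients bounded independently of $L$. (If $k=0$, take $\tau_L=1$.) Then $\kappa=\kappa_1\kappa_2\,\tau_L(\xi)$ has compact support in $\tilde M$ and is smooth on each $Y_t$. As $L\to\infty$:
\begin{itemize}
\item $\kappa=1$ on at least $(2L)^k-o(L^k)$ lifts of $Q$;
\item each point of $M$ has at most $(2L+3)^k$ preimages at which $\tau_L(\xi)\ne0$;
\item each point of $M$ has, uniformly, $o(L^k)$ preimages at which $d(\tau_L(\xi))\ne0$.
\end{itemize}
Apply Lemma \ref{L:planar} to the components of $Y_t$, taking as discs the plaques in those lifts of $Q$, and integrate over $t\in\C^{n-1}$. Each lift contributes the volume of $\{|\zeta|<r\}$. Since $d\xi$ descends to $M$, Sard's and Fubini's theorems give
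\begin{align*}
c'(2L)^k-o(L^k)&\le\int_{\tilde M}\kappa_2\,
\big|d\big(\kappa_1\tau_L(\xi)\big)\wedge\omega\wedge\bar\theta\big|\\
&\le(2L+3)^k\int_W|d\kappa_1\wedge\omega\wedge\bar\theta|+o(L^k),
\end{align*}
where $c'>0$ depends only on $r$ and $n$. Divide by $(2L)^k$ and let $L\to\infty$, keeping $\eps$ fixed. By \eqref{E:energy}, $c'\le C_n\sqrt\eps\,\|f\|_{L^2(\Omega)}$, which is false for small $\eps$.
\end{proof}

The last step is F\o lner averaging, as used in the $L^2$-cohomology of amenable coverings by Cheeger--Gromov \cite{CG86}.

\begin{proof}[Proof of Theorem \ref{T:converse}]
In view of Theorem \ref{T:main}, it remains to show that (ii) implies (iii). Suppose that (A) and (B) fail and that $f_1,f_2\in A^2(\Omega)$ are linearly independent. Normalize the given function $\varphi$ as in Lemma \ref{L:pluriharmonic}, and take $W$ and $h$ from there.

We check that $\varphi$ is constant on the leaves of $\theta=2\partial h$. For $k=1,2$, the Monge--Amp\`ere measure of $e^{k\varphi}+e^h$ vanishes, so $dd^ce^{k\varphi}\wedge\theta\wedge\bar\theta=0$ on $W$. By continuity, $e^\varphi$ and its square are both harmonic on each leaf. Hence $\varphi$ is constant there, and Lemma \ref{L:average} applies.

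Put $m=f_1/f_2$, and choose a ball in $W$ on which $\theta$, $f_2$ and $dm$ do not vanish. If $dm\wedge\theta\ne0$ at a point $p$ of the ball, then $f=f_1-m(p)f_2$ satisfies (a) of Lemma \ref{L:average}. Otherwise, on a smaller ball, $m$ is an injective function of $\zeta$. If a leaf meets this ball at a point where $m=c$, then $f_1-cf_2$ vanishes on the whole leaf by the identity theorem. So $\zeta$ takes at most one value on each leaf, and $f=f_2$ satisfies (b). Both cases contradict the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{T:higher}}
Suppose that $2\le d=\dim A^2(\Omega)<\infty$. By Theorem \ref{T:main}, (A) and (B) fail. After normalizing the $h_j$, Lemma \ref{L:average} applies with $\varphi\equiv1$. Let $m=f_1/f_2$ with $f_1,f_2\in A^2(\Omega)$ linearly independent. As above, part (a) of the lemma forces $dm\wedge\theta=0$ on $\Omega_0=\{\theta\ne0,\ f_2\ne0\}$. Thus near each $z\in\Omega_0$ we have $m=m_z(\zeta-\zeta(z))$ for a holomorphic germ $m_z$ at $0\in\C^{n-1}$. Fix $p\in\Omega_0$, and scale $f_1$ so that $|m(p)|<1$.

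Let $\varrho(z)$ be the supremum of all $r\in(0,1]$ such that $m_z$ extends holomorphically to $\{|\zeta|<r\}$ with modulus less than $1$. Put $\varrho(z)=0$ if there is no such $r$. Re-centring the ball shows that, locally, $|\varrho(z)-\varrho(z')|\le|\zeta(z)-\zeta(z')|$. Choose a smooth $\lambda$ which vanishes near $0$ and equals $1$ near $\varrho(p)>0$.

For a polynomial $P$ of degree at most $d$ whose coefficient vector has norm one, set $\kappa_P=\lambda(\varrho)P(m)$. By Cauchy's estimates, $\kappa_P$ is bounded and $d\kappa_P$ is a combination of the $\theta_j,\bar\theta_j$ with bounded coefficients, uniformly in $P$. In particular, $\kappa_P$ extends across the analytic set $\Omega\setminus\Omega_0$ as a locally Lipschitz function.

Write $h=(h_1,\dots,h_{n-1})$, and let $B\Subset\Omega_0$ be a ball around $p$ on which $\lambda(\varrho)=1$. Then $h(B)$ is open in $\mathbb R^{n-1}$. The maximal function of the finite measure $h_*(|f_2|^2dV)$ is finite almost everywhere. We can therefore choose $t\in h(B)$ such that the measures $d\mu_N=N^{(n-1)/2}e^{-N|h-t|^2}dV$ satisfy $\sup_N\int_\Omega|f_2|^2d\mu_N<\infty$.

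Counting dimensions, for each $N$ there is $P_N$ such that $\kappa_{P_N}f_2$ is orthogonal to $A^2(\Omega)$ in $L^2(\mu_N)$. This function is then the solution of least norm of $\dbar y=f_2\,\dbar\kappa_{P_N}$. Since $dd^c|h-t|^2=\frac i2\sum\theta_j\wedge\bar\theta_j$, (F3) gives
\[
\int_B|P_N(m)f_2|^2d\mu_N\le\frac CN\int_\Omega|f_2|^2d\mu_N\longrightarrow0 .
\]
On $B$, the measures $\mu_N$ converge weakly to a smooth positive measure on $B\cap\{h=t\}$. So any limit point $P\neq0$ of $(P_N)$ satisfies $P(m)=0$ on this set. In coordinates $(\zeta,x)$ the set is $\{\re\zeta=t\}$, which is a set of uniqueness for holomorphic functions. Hence $P(m)\equiv0$ and $m$ is constant, a contradiction. \hfill$\Box$

\section{Examples}\label{S:examples}
The first two examples satisfy $\mathfrak c'(\Omega)=\Omega$ and are covered by (A) and (B), respectively. The third concerns sharpness.

\begin{example}\label{E:A}
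Let $\{z_j\}$ be dense in $\C$, and let $\eps_j>0$ be so small that $\sigma(z)=\sum\eps_j\log|z-z_j|$ is subharmonic and not identically $-\infty$. Put
\[
H(z,w)=\log|w|+\sigma(z)+\log(1+|z|^2),\qquad\Omega=\{H<0\}\subset\C^2 .
\]
This is a pseudoconvex domain, and where $w\ne0$,
\[
(dd^ce^H)^2\ge2e^{2H}\,d\log|w|\wedge d^c\log|w|\wedge dd^c\log(1+|z|^2).
\]
For smooth $\sigma$ this is a direct computation, and in general it follows from (F1). So (A) holds.

Now let $\varphi<0$ be plurisubharmonic on $\Omega$, and strictly so on an open set. This set contains a point $(z_j,w_0)$. For $z\neq z_j$ near $z_j$, the function $\varphi(z,\cdot)$ is negative and subharmonic on a disc of radius $c|z-z_j|^{-\eps_j}$. Unless it is identically $-\infty$, its Riesz mass on a fixed small disc around $w_0$ is bounded below. The Riesz representation formula gives $\varphi(z,w)\le c'\log|z-z_j|+C$ near $(z_j,w_0)$, with $c'>0$. Thus $\varphi$ has a positive Lelong number, and $\mathfrak c'(\Omega)=\Omega$.
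\end{example}

\begin{example}\label{E:B}
Put $H=\log|1+z_1^3|+\sqrt2\log|1+z_2^2|$, and let $\Omega$ be the component of $\{H<1\}\subset\C^2$ containing the origin. The origin is an isolated degenerate critical point of $H$. By Corollary \ref{C:critical} and its proof, (B) holds and $\dim A^2(\Omega)=\infty$.

We show that (A) fails. Let $\chi$ be smooth, convex and constant near $-\infty$, with $\chi''$ compactly supported in $(-\infty,1)$. Then $S=dd^c\chi(H)$ is a smooth closed positive form which vanishes near $b\Omega$. As $\chi(H)$ grows at most logarithmically, $S$ has mass $O(R^2)$ on $\{|z|<R\}$. Let $\kappa_j=\lambda(j^{-1}\log|z|)$, where $\lambda$ is smooth, $\lambda=1$ on $(-\infty,1]$ and $\lambda=0$ on $[2,\infty)$. For plurisubharmonic $u\colon\Omega\to[0,1]$, integrating $\kappa_j^2\,dd^c(u^2)\wedge S$ by parts gives
\[
\int_\Omega\kappa_j^2\,du\wedge d^cu\wedge S\le4\int_\Omega d\kappa_j\wedge d^c\kappa_j\wedge S=O(1/j).
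\]
Hence $u$ is constant on the leaves of $\partial H$. Off an analytic set it depends locally on one complex coordinate only, so $(dd^cu)^2=0$. By Remark \ref{R:first}, $\mathfrak c'(\Omega)=\Omega$.

Moreover, every bounded holomorphic function on $\Omega$ is constant. Indeed, it is constant on leaves. Near $(-1,i)\in\Omega$, in the coordinates $x=1+z_1^3$ and $y=1+z_2^2$, the leaves contain the curves $t\mapsto(xe^{i\sqrt2t},ye^{-it})$, which are dense in totally real tori.
\end{example}

\begin{example}
Yuan \cite{Yua26} constructs, for each $n\ge2$, a pseudoconvex domain $\Omega_n\subset\C^n$ with $\dim A^2(\Omega_n)=1$. It is biholomorphic to
\[
\{(x,u)\in X\times\C^{n-1}:0<\log|u_j|+a_j\psi(x)<\log2\ \text{ for all }j\},
\]
where $X$ is a punctured elliptic curve, $\psi$ is harmonic on $X$ and the $a_j$ are real. The functions $h_j=\log|u_j|+a_j\psi$ satisfy the hypothesis of Theorem \ref{T:higher}. Together with $\Delta^{n-1}\times\C$ and $\Delta^n$, this shows that all three values occur in Theorems \ref{T:converse} and \ref{T:higher}. The function $\sum e^{h_j}$ meets every requirement of (B) except the one on the genus. That requirement therefore cannot be dropped, even if $A^2(\Omega)\ne\{0\}$.

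For $n\ge3$ and $d\ge1$, Yuan also embeds the product of $\Omega_{n-1}$ with an affine curve of genus $d$ as a pseudoconvex domain in $\C^n$, and shows that its Bergman space has dimension $d$. This domain carries $n-2$ bounded pluriharmonic functions with independent $(1,0)$-differentials. So $n-1$ cannot be replaced by $n-2$ in Theorem \ref{T:higher}, and Theorem \ref{T:converse} fails for $n\ge3$.

Finally, degeneracy is needed in Corollary \ref{C:critical}. After removal of the line $z_1=0$, the domain $\{\re(z_1z_2)<1\}$ is biholomorphic to the product of $\C^*$ and a half-plane, so its Bergman space is trivial.
\end{example}

\end{document}
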